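\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{brody}{Brody Lemma}
\newtheorem*{claim}{Claim}
\title{HYPERBOLIC DEFORMATIONS OF $2n$ HYPERPLANES\\
IN $\PP^n(\C)$: THE CASES $n=3$ AND $n=4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Huynh states that, for $3\le n\le 6$, a union of $2n$ generic
hyperplanes of $\PP^n(\C)$ lies in a pencil whose nearby members are
hyperbolic. We give a short proof for $n=3$ and $n=4$. \emph{The cases $n=5$
and $n=6$ are not proved here.} We also point out a step of the original
argument that we could not justify when $n\ge4$. Our proof repairs it for
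$n=4$.
\end{abstract}

\section{Introduction and the main result}

General hypersurfaces of large degree in $\PP^n=\PP^n(\C)$ are Kobayashi
hyperbolic \cite{Siu,Brotbek}, and for $n\ge3$ the degree $2n-1$ is expected to
suffice. In recent preprints, Guo, Hou and Xie obtain hyperbolicity for almost
every hypersurface of degree at least $2n-2$ when $n$ is large \cite{GHX1}, and
for general surfaces of degree at least $5$ \cite{GHX2}.

One can also try to construct examples directly. This was first done in all
dimensions by Masuda and Noguchi \cite{MN}. Low degrees are reached by
Zaidenberg's deformation method, see \cite{SZ}. Duval used it to find a sextic
surface \cite{Du04}, and later to deform six planes in general position into a
hyperbolic sextic \cite{Du17}. In \cite[\S1.5]{GHX1} he is also credited with an
octic in $\PP^4$. We have not seen that construction and claim no priority for
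the existence of such octics.

Let $Q=\{1,\dots,2n\}$ and let $H_i=\{h_i=0\}$, $i\in Q$, be hyperplanes of
$\PP^n$ in \emph{general position}: no $n+1$ of them meet. For $M\subset Q$ put
\[
H_M=\bigcap_{i\in M}H_i,\qquad h_M=\prod_{i\in M}h_i .
\]
The points $H_M$ with $|M|=n$ are the \emph{vertices}. For $n=4$ we need one
more condition.
\begin{itemize}
\item[(G)] For every partition of $Q$ into pairs $K,I_1,I_2,I_3$, the vertices
$H_{K\cup I_1}$, $H_{K\cup I_2}$, $H_{K\cup I_3}$ are not collinear.
\end{itemize}
A family that is generic in the sense of Huynh \cite{Hu} satisfies (G), because
his definition requires the hyperplane spanned by $H_{K\cup I_1}$ and $H_{I_2}$
to miss $H_{K\cup I_3}$.

\begin{mainthm}
Let $n\in\{3,4\}$ and let $H_1,\dots,H_{2n}$ be hyperplanes of $\PP^n$ in
general position, satisfying {\rm(G)} if $n=4$. There is a form $s$ of degree
$2n$, vanishing at no vertex, such that
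\[
\Sigma_\epsilon=\{h_1\cdots h_{2n}+\epsilon s=0\}
\]
is hyperbolic for all sufficiently small complex $\epsilon\ne0$.
\end{mainthm}

This falls short of the Main Theorem of \cite{Hu}, which is stated for
$3\le n\le6$. The proof given there rests on a deformation lemma
\cite[Lemma~4.1]{Hu} whose proof appears to have a gap for every $n\ge4$.
Section~\ref{s:discussion} describes the gap and explains why our repair stops
at $n=4$. No result of \cite{Hu} is used below.

For $n=3$ the theorem and the proof are Duval's \cite{Du17}. The plan of
building $s$ by adding one monomial in the $h_i$ at a time is that of
\cite{Du17,Hu}, and the use of Cartan's theorem in Lemma~\ref{l:six} is modelled
on \cite[Lemma~3.1]{Hu}. We add two things. First, we record divisibility along
the curves, and not only the points where they meet the hyperplanes. Conditions
of this kind were studied by Corvaja and Zannier \cite{CZ}. Second,
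Lemma~\ref{l:away} keeps a limit curve out of a given line. It is in the spirit
of Duval's localization theorem \cite{Du08}, but has a direct proof.

\section{Notations and preparation}

\subsection{Brody Lemma and limits}

An \emph{entire curve} is a nonconstant holomorphic map $f\colon\C\to\PP^n$. A
\emph{reduced representation} of $f$ is a holomorphic lift $F$ with values in
$\C^{n+1}\setminus\{0\}$. For a form $P$, we write $\ord_zP$ for the order of
$P(F)$ at $z$. We say that $P\mid P'$ \emph{along $f$} if $P(F)\not\equiv0$ and
$P'(F)/P(F)$ is holomorphic. We also put
\[
K(f)=\{i\in Q: f(\C)\subset H_i\}.
\]

\begin{brody}[\cite{Br}, see also \cite{Du17}]
Every sequence of entire curves in $\PP^n$ has a subsequence which, after affine
changes of the variable, converges locally uniformly to an entire curve. A
projective variety is hyperbolic if and only if it contains no entire curve.
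\end{brody}

\begin{lem}\label{l:limit}
Let $f_\nu,f$ be entire curves with $f_\nu\to f$ uniformly near $z$, and let $P$
be a form with $P(F)\not\equiv0$.
\begin{itemize}
\item[\rm(a)] If $P$ vanishes at $f(z)$, then $f(z)$ is a limit of points of
$f_\nu(\C)\cap\{P=0\}$.
\item[\rm(b)] If $P\mid P'_\nu$ along $f_\nu$ and $P'_\nu\to P'$, then
$\ord_zP\le\ord_zP'$ along $f$.
\end{itemize}
\end{lem}

\begin{proof}
Choose reduced representations $F_\nu\to F$ near $z$. Part (a) is Hurwitz's
theorem. In (b), the holomorphic functions $P'_\nu(F_\nu)/P(F_\nu)$ converge
uniformly on a small circle around $z$, hence also inside it.
\end{proof}

Following Fujimoto \cite{Fu74}, we say that $f_\nu\to f$ \emph{meromorphically}
if on every disc suitable reduced representations $F_\nu$ converge locally
uniformly to $\varphi F$, with $\varphi\not\equiv0$ holomorphic. We call the
zeros of $\varphi$ the \emph{bubble points}. By Hurwitz's theorem they are
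exactly the points near which $f_\nu\to f$ is not uniform.

\subsection{Value distribution}

For an entire curve $f$ put
\[
T_f(r)=\frac1{2\pi}\int_0^{2\pi}\log\|F(re^{i\theta})\|\,d\theta-\log\|F(0)\|,
\]
with the Euclidean norm. This function is increasing and unbounded. If the
hyperplane $L=\{\ell=0\}$ does not contain $f(\C)$, let $n(t,L)$ be the number
of zeros of $\ell(F)$ in $|z|<t$, and let $N(r,L)=\int_1^rn(t,L)\,dt/t$.
Truncating the multiplicities at $2$ gives $N^{[2]}(r,L)$. By Jensen's formula,
$N(r,L)\le T_f(r)+O(1)$. Besides Picard's theorem, we use three classical
results.

\begin{thm}[Cartan \cite{Ca}]\label{t:cartan}
Let $L_1,\dots,L_5$ be lines of $\PP^2$ in general position, and let $f$ be an
entire curve in $\PP^2$ contained in no line. Outside a set of radii of finite
measure,
\[
2\,T_f(r)\le\sum_{u=1}^5N^{[2]}(r,L_u)+o(T_f(r)).
\]
\end{thm}

\begin{thm}[Fujimoto \cite{Fu72}, Green \cite{Gr}]\label{t:green}
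No entire curve in $\PP^k$ omits $2k+1$ hyperplanes in general position.
\end{thm}

For a nonconstant meromorphic function $\xi$, let $A(t)$ be the spherical area
of the image of $|z|<t$, counted with multiplicity, the sphere having area $1$.
Let $\lambda(t)$ be the length of the image of $|z|=t$. Then
$T_\xi(r)=\int_0^rA(t)\,dt/t$, and for an absolute constant $C_0$,
\begin{equation}\label{e:length}
\lambda(t)^2\le C_0\,tA'(t),\qquad
\operatorname{dist}(A(t),\mathbb Z)\le C_0\,\lambda(t)^2 .
\end{equation}
The first inequality is Cauchy--Schwarz. For the second, fill the boundary curve
with a disc of area $O(\lambda^2)$; the resulting map of spheres has integer
degree.

\begin{thm}[Ahlfors \cite{Ah}, see {\cite[Chapter~5]{Ha}}]\label{t:ahlfors}
Let $\Delta_1,\dots,\Delta_4$ be discs in $\PP^1$ with disjoint closures. Call a
component of some $\xi^{-1}(\Delta_u)$ an \emph{island} in $|z|<t$ if it is
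relatively compact there. The number of islands in $|z|<t$ is at least
$2A(t)-C_1\lambda(t)$, where $C_1$ depends only on the four discs.
\end{thm}

\section{Starting lemmas}

The first lemma concerns five lines which a curve may cross only on a sixth
line.

\begin{lem}\label{l:six}
Let $L=\{\ell=0\}$ and $L_u=\{\ell_u=0\}$, $1\le u\le5$, be six lines of $\PP^2$
in general position. Assume that no partition of them into three pairs gives
three collinear intersection points. Then no entire curve, contained in none of
the six lines, satisfies at every $z$
\begin{equation}\label{e:six}
\min\{2,\ord_z\ell_u\}\le\ord_z\ell\quad(1\le u\le4),\qquad
\min\{1,\ord_z\ell_5\}\le\ord_z\ell .
\end{equation}
\end{lem}

\begin{proof}
Such a curve $f$ meets $L_u$ only at $L\cap L_u$, and these five points are
distinct. Hence
\[
\sum_{u=1}^5N^{[2]}(r,L_u)\le N(r,L)+\tfrac12N^{[2]}(r,L_5)
\le\tfrac32\,T_f(r)+O(1).
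\]
By Theorem~\ref{t:cartan}, $f$ lies in a line $L'$. It omits every point
$L'\cap L_u$ that is not on $L$, and it omits at most two points of $L'$. So the
six lines meet $L'$ in at most three points. Each of these is on at most two of
the lines, which gives a forbidden partition.
\end{proof}

Lemma~\ref{l:six} says nothing about curves in $L$ itself. We must therefore be
able to take limits without falling into $L$.

\begin{lem}\label{l:away}
Let $L$ and $L_u=\{\ell_u=0\}$, $1\le u\le4$, be lines of $\PP^2$ in general
position, and let $U$ be a neighbourhood of $L$. Let $f_\nu$ be entire curves,
not contained in $L$, such that
\[
f_\nu(\C)\cap L_u\cap U\subset L\qquad(1\le u\le4).
\]
After extraction and affine changes of the variable, $f_\nu$ converges
meromorphically to an entire curve not contained in $L$. Moreover, each bubble
point has a neighbourhood which $f_\nu$ maps into $U$ for all large $\nu$.
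\end{lem}

\begin{proof}
Take coordinates with $L=\{x_2=0\}$ and put $\rho(x)=|x_2|/\|x\|$. Let $B$ be
the ball of points $o=(\alpha,\beta,1)$ with $|\alpha|^2+|\beta|^2\le1$. The
projection from $o$ onto $L$ is $[x]\mapsto[x-x_2o]$. In $L$, choose discs
$\Delta'_u\Subset\Delta_u$ centred at $L\cap L_u$, the $\Delta_u$ having
disjoint closures. Fix $0<\eta<1/10$ so small that $\{\rho\le3\eta\}\subset U$
and
\begin{equation}\label{e:rouche}
|\ell_u(x_2o)|<|\ell_u(x-x_2o)|\quad\text{if }o\in B,\ \rho(x)\le3\eta,\
[x-x_2o]\in\partial\Delta'_u .
\end{equation}
We shall apply Brody's rescaling to the weighted Fubini--Study derivative
\[
\Lambda_g=\max\{\rho(g)-\eta,0\}\,\|g'\|.
\]

\begin{claim}
Let $R\ge1$ and $c>0$. Then $T_g(R)$ is bounded uniformly over all affine
reparametrizations $g$ of the curves $f_\nu$ such that $\rho(g(0))\ge c$ and
$\Lambda_g\le2$ on $|z|\le3R$.
\end{claim}

In the proof of the claim, all constants are independent of $g$. We have
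$\|g'\|\le2/\eta$ at the points of $|z|\le3R$ where $\rho(g)\ge2\eta$. So this
bound holds on a disc of fixed radius around each point of
\[
W=\{z:|z|\le2R,\ \rho(g(z))\ge3\eta\}.
\]
For small $\delta$, the set $g(W)$ is thus covered by $O(\delta^{-2})$ balls of
radius $\delta$. Since $B$ has real dimension $4$ and $\rho\ge1/\sqrt2$ on $B$,
there is a point $o\in B$ whose distance from $g(\{|z|\le2R\})$ is bounded
below. Let $\xi$ be the projection of $g$ from $o$. Then $|T_g-T_\xi|\le C$ on
$[0,2R]$, and $\|\xi'\|\le C\|g'\|$ on $|z|\le2R$. It suffices to bound
$T_\xi(R)$, and we may assume that $\xi$ is nonconstant.

Let $t\le2R$, and let $\Omega$ be an island in $|z|<t$ over $\Delta_u$. It
contains a component $\Omega'$ of $\xi^{-1}(\Delta'_u)$, which $\xi$ maps
properly onto $\Delta'_u$. If $\overline{\Omega'}$ misses $W$, then
\eqref{e:rouche} and Rouch\'e's theorem give a point of $\Omega'$ where $g$
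meets $L_u$. The image of that point is in $U$, hence on $L$. If
$\overline{\Omega'}$ meets $W$, the bound on $\|\xi'\|$ near $W$ shows that
$\Omega$ contains a disc of fixed radius, so there are at most $Ct^2$ such
islands. Theorem~\ref{t:ahlfors} now gives
\begin{equation}\label{e:islands}
2A(t)\le n(t,L)+Ct^2+C_1\lambda(t),
\end{equation}
where $A,\lambda$ refer to $\xi$ and $n(t,L)$ refers to $g$.

As long as $A(t)\le1/2$, \eqref{e:length} gives $A(t)\le C_0^2\,tA'(t)$, and
hence $T_\xi(t)\le C_0^2/2$. We may therefore assume that $A(t_0)=1/2$ for some
$t_0<R$. By \eqref{e:length} again, $C_1\lambda\le\frac12A+C\,tA'/A$. Jensen's
formula gives $\int_0^rn(t,L)\,dt/t\le T_g(r)-\log c$. Integrating
\eqref{e:islands} against $dt/t$ from $t_0$ to $r\in[R,2R]$, we obtain
\[
\tfrac32\,T_\xi(r)\le T_\xi(r)+C+C\log(2A(r)).
\]
Since $A(r)=rT_\xi'(r)$, this yields $T_\xi'\exp(-T_\xi/2C)\ge1/(2er)$.
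Integration over $[R,2R]$ bounds $\exp(-T_\xi(R)/2C)$ from below, and the claim
follows.

\medskip
No $\Lambda_{f_\nu}$ vanishes identically. Otherwise the claim, applied to all
dilations about a point not mapped to $L$, would show that a translate of
$f_\nu$ has bounded characteristic function. After an affine change of variable
we thus have $\Lambda_{f_\nu}(0)\ge2\nu$. Let $z_\nu$ maximize
$(1-|z|)\Lambda_{f_\nu}(z)$ on the unit disc, and replace $z$ by
$z_\nu+z/\Lambda_{f_\nu}(z_\nu)$. Now $\Lambda_{f_\nu}(0)=1$ and
$\Lambda_{f_\nu}\le2$ on $|z|\le\nu$. In particular $\rho(f_\nu(0))>\eta$ and
$\|f_\nu'(0)\|\ge1$.

On $|z|<R$, multiply a reduced representation of $f_\nu$ by a holomorphic
function without zeros so that its norm is $1$ on the boundary. Its norm is then
at most $1$ inside, and equals $\exp(-T_{f_\nu}(R))$ at $0$. The claim, Montel's
theorem and a diagonal extraction give a meromorphic limit $f$ for which $0$ is
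not a bubble point. So $\|f'(0)\|\ge1$ and $f(0)\notin L$.

Finally, the functions $\max\{\rho(f_\nu),2\eta\}$ are uniformly Lipschitz on
$|z|\le\nu$, so we may assume that they converge locally uniformly. Where the
limit exceeds $2\eta$, the derivatives $f_\nu'$ are locally bounded and there is
no bubble point. Near any other point, $\rho(f_\nu)\le3\eta$ for large $\nu$.
\end{proof}

\section{Proof of the Main Theorem}

List the subsets $M\subset Q$ with $2\le|M|\le n-1$ as $M_1,\dots,M_m$, in
increasing order of $\sum_{i\in M}2^i$. A set comes after its proper subsets. We
call $M_t,\dots,M_m$ \emph{pending} at time $t$. Put
\[
g_M=h_{Q\setminus M}\,h_{\kappa(M)}^{|M|},\qquad
\kappa(M)=\begin{cases}\min(Q\setminus M)&\text{if }|M|=2,\\
\max(Q\setminus M)&\text{if }|M|=3.\end{cases}
\]
The form $g_M$ has degree $2n$ and vanishes on $H_I$ whenever $I\not\subset M$.
Starting from any form $s_{m+1}$ of degree $2n$ that vanishes at no vertex,
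define
\[
s_t=g_{M_t}+\epsilon_ts_{t+1}\qquad(t=m,\dots,1),
\]
where the numbers $\epsilon_t\ne0$ are to be chosen. No $s_t$ vanishes at a
vertex. We shall take $s=s_1$.

Assume first that $n=4$. An entire curve $f$ is \emph{admissible at time $t$} if
it is of one of the following two types. The definition depends on the form
$s_t$, but not on $\epsilon_1,\dots,\epsilon_{t-1}$.

\medskip\noindent\textbf{Spatial type.}
Here $K(f)=\{i\}$. Let $a<b$ be the two smallest elements of $Q\setminus\{i\}$,
and let $J$ be the set of $u\ne i$ such that $\{i,u\}$ is pending; it is a final
segment of $Q\setminus\{i\}$. Let $E=H_{\{i,a,b\}}\cap\{s_t=0\}$ if $\{i,a,b\}$
is pending, and $E=\emptyset$ otherwise. We require that
\[
h_J\mid s_t\ \text{ along }f,\qquad
f(\C)\cap H_u\subset E\quad(u\notin J\cup\{i\}).
\]

\noindent\textbf{Planar type.}
Here $K=K(f)$ has two elements. We require a partition
$Q\setminus K=\{y\}\sqcup J_0\sqcup J_1$ and an index $e\in Q\setminus K$ such
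that:
\begin{itemize}
\item[(P0)] if $u\in J_0$, then $f(\C)\cap H_u\subset H_y$, and $h_u\mid h_y$
along $f$ unless $u=e$;
\item[(P1)] if $u\in J_1$, then $K\cup\{u\}$ is pending, $h_u\mid s_t$ along
$f$, and $\kappa(K\cup\{u\})\ne y$ unless $u=e$.
\end{itemize}
Thus nothing is imposed along $H_y$, and $e$ marks the one line on which
multiplicities may be lost. If $w_1<\dots<w_6$ are the elements of
$Q\setminus K$, the definition of $\kappa$ shows that for $u\in Q\setminus K$,
\begin{equation}\label{e:kappa}
u>y\ \text{ and }\ \kappa(K\cup\{u\})=y\quad\Longrightarrow\quad
y=w_5,\ u=w_6 .
\end{equation}

\begin{lem}\label{l:step}
Let $1\le t\le m$. If no curve is admissible at time $t+1$, then no curve is
admissible at time $t$ once $\epsilon_t\ne0$ is small enough.
\end{lem}

\begin{proof}
Write $M=M_t$. Suppose that curves $f_\nu$ are admissible at time $t$ for values
of $\epsilon_t$ tending to $0$. We may assume that they have the same type and
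the same combinatorial data. We derive a contradiction, in most cases by finding
a curve admissible at time $t+1$.

\medskip\noindent\textbf{Case 1: planar type.}
If $u\in J_1$ and $M\ne K\cup\{u\}$, then $g_M$ vanishes on $H_K$ or is a
multiple of $h_u$, so $h_u\mid s_{t+1}$ along $f_\nu$. Hence the $f_\nu$ are
themselves admissible at time $t+1$, unless $M=K\cup\{v\}$ with $v\in J_1$.
Assume this.

For each of the four indices $u\in(J_0\cup J_1)\setminus\{v\}$, the curves
$f_\nu$ meet $H_u$ only in a finite set $E_u$ independent of $\nu$. It is the
vertex $H_{K\cup\{u,y\}}$ if $u\in J_0$, and
$H_{K\cup\{u\}}\cap\{s_{t+1}=0\}$ if $u\in J_1$. Put $L=H_{K\cup\{y\}}$. No
$E_u$ contains a vertex off $L$, and $E_u$ misses $L$ if $u\in J_1$. In the
plane $H_K$, choose a closed neighbourhood $U$ of $L$ which contains no vertex
off $L$ and misses $E_u$ for $u\in J_1\setminus\{v\}$. Lemma~\ref{l:away} gives
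a limit curve $f$, not contained in $L$, whose set $Z$ of bubble points is
mapped into $U$.

If $f$ were contained in $H_w$ for some $w\in J_0\cup J_1$, then by
Lemma~\ref{l:limit}(a) it would omit the vertices $H_{K\cup\{w,u\}}$ with
$u\in(J_0\cup J_1)\setminus\{v,w\}$. There are at least three of them, which
contradicts Picard's theorem. So $K(f)=K$.

Outside $Z$ we apply Lemma~\ref{l:limit}. Conditions (P0) and (P1) for $u\ne v$
pass to $f$, with $s_{t+1}$ in place of $s_t$. Also $\ord_zh_v\le\ord_zg_M$. At
a zero $z\notin Z$ of $h_v(F)$, the only factor of $g_M$ that can vanish is
$h_y$, since no $E_u$ contains a vertex off $L$. This factor has exponent $1$
unless $v=e$. So (P0) holds for $v$ outside $Z$.

Suppose that $J_1$ contains an index $u\ne v$. Near a bubble point, $f_\nu$ stays
in $U$ for large $\nu$, so $h_u(F_\nu)$ has no zero there. Its limit
$\varphi\,h_u(F)$ would have an isolated zero, which contradicts Hurwitz's
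theorem. Thus $Z=\emptyset$, and $f$ is admissible at time $t+1$, with $v$ moved
to $J_0$.

Suppose instead that $J_1=\{v\}$. Choose a set $I\subset J_0\setminus\{e\}$ with
three elements. By (P0), the functions $h_u(F_\nu)$, $u\in I$, have disjoint
zero sets, so $h_I\mid h_y$ along $f_\nu$. As in Lemma~\ref{l:limit}(b), the
limit $\varphi\,h_y(F)/(\varphi^3h_I(F))$ is holomorphic. Hence $\ord_zh_y\ge2$
for $z\in Z$. Therefore $f$ satisfies \eqref{e:six} everywhere, with $\ell=h_y$,
and with $\ell_5=h_e$ if $e\ne y$. By (G), this contradicts Lemma~\ref{l:six}.

\medskip\noindent\textbf{Case 2: spatial type.}
If $i\notin M$, then $g_M$ vanishes on $H_i$. If $M=\{i,u,u'\}\ne\{i,a,b\}$,
then $u,u'\notin J$, so $g_M$ is a multiple of $h_J$, and it vanishes on
$H_{\{i,a,b\}}$. In both situations the $f_\nu$ are admissible at time $t+1$.
The remaining values of $M$ are, in the order of our list,
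\[
\{i,a\},\quad\{i,b\},\quad\{i,a,b\},\quad\text{then }\{i,v\}\text{ with }v>b .
\]
When $M$ is a pair $\{i,v\}$, we have $v=\min J$, and $E$ is the same at times
$t$ and $t+1$. In every case $J'=J\setminus M$ is the set that replaces $J$ at
time $t+1$, and $h_{J'}\mid s_{t+1}$ along $f_\nu$.

Let $f$ be a limit given by the Brody Lemma, and let $K=K(f)$, so that $i\in K$.
By Lemma~\ref{l:limit},
\begin{equation}\label{e:spatial}
h_{J'\setminus K}\mid s_{t+1}\ \text{ along }f,\qquad
f(\C)\cap H_u\subset\{s_{t+1}=0\}\quad(u\notin K\cup M).
\end{equation}

\emph{Suppose $|K|=3$.} Then $|K\cup M|\le5$. By \eqref{e:spatial}, $f$ omits
three vertices of the line $H_K$, which is impossible.

\emph{Suppose $|K|=2$.} Let $y$ be the largest element of $Q\setminus(K\cup J')$,
or $w_1$ if this set is empty. Let $J_0$ and $J_1$ consist of the elements of
$Q\setminus K$ smaller and larger than $y$, respectively. Then $J_1\subset J'$.
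For $u\in J_1$ the set $K\cup\{u\}$ comes after $\{i,u\}$, so it is pending at
time $t+1$. There are two possibilities.
\begin{itemize}
\item $M\subset\{i,a,b\}$. Either $J_0=\emptyset$, or $J_0=\{a\}$ and $y=b$. In
the second case $a\notin J$, so $f(\C)\cap H_a\subset H_b$ by
Lemma~\ref{l:limit}(a). Take $e=w_1$.
\item $M=\{i,v\}$ with $v>b$. Then $E=\emptyset$ and $y\le v$, so $f$ omits
$H_u$ for all $u\in J_0$. Take $e=w_6$.
\end{itemize}
In both, (P0) holds, and (P1) follows from \eqref{e:spatial} and
\eqref{e:kappa}. So $f$ is admissible of planar type at time $t+1$.

\emph{Suppose $K=\{i\}$.} If $M=\{i,a,b\}$, then by Lemma~\ref{l:limit}(a) the
curve $f$ can meet $H_a\cup H_b$ only in $H_M\cap\{g_M=0\}$. These points are
vertices lying on some $H_u$ with $u\notin M$, and \eqref{e:spatial} excludes
them. So $f$ omits $H_a$ and $H_b$, as required at time $t+1$.

If $M=\{i,v\}$, the conditions $f(\C)\cap H_u\subset E$ for $u\notin J\cup\{i\}$
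pass to the limit, and it remains to treat $u=v$. Lemma~\ref{l:limit}(b) gives
$h_J\mid g_M$ along $f$. Cancelling $h_{J'}$, we get
\[
h_v\ \Big|\ h_{\kappa(M)}^2\prod_{u<v,\ u\ne i}h_u\quad\text{along }f .
\]
If $v>a$, then $\kappa(M)=a$, and on $f(\C)$ every factor on the right vanishes
only in $E$. If $v=a$, the right side is $h_b^2$, so $f(\C)\cap H_a\subset H_b$,
and \eqref{e:spatial} puts these points in $E$. Thus $f$ is admissible of
spatial type at time $t+1$.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
Let $n=4$. At time $m+1$ nothing is pending. A curve of spatial type would omit
seven planes in general position in $H_i\cong\PP^3$, which
Theorem~\ref{t:green} forbids. A curve of planar type would have
$J_1=\emptyset$, which Lemma~\ref{l:six} forbids. By Lemma~\ref{l:step} we can
choose $\epsilon_m,\dots,\epsilon_1$ in turn so that no curve is admissible at
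time $1$. Put $s=s_1$.

Suppose that $\Sigma_\epsilon$ contains an entire curve $f_\nu$ for a sequence of
nonzero values of $\epsilon$ tending to $0$. The Brody Lemma gives a limit $f$ in
$\{h_Q=0\}$, so $K=K(f)$ is nonempty. Along $f_\nu$ we have
$s=-\epsilon^{-1}h_Kh_{Q\setminus K}$. By Lemma~\ref{l:limit}(b),
$h_{Q\setminus K}\mid s$ along $f$. If $H_K$ is a line, then $f$ omits its $n+1$
vertices, which is impossible. Otherwise $f$ is admissible at time $1$; for
$|K|=2$, take $y=e=w_1$ and $J_0=\emptyset$. This contradiction proves the
theorem for $n=4$.

For $n=3$, call $f$ admissible at time $t$ if $K(f)=\{i\}$ and, for each
$u\ne i$, we have $h_u\mid s_t$ along $f$ when $\{i,u\}$ is pending, while $f$
omits $H_u$ otherwise. By Theorem~\ref{t:green}, no curve is admissible at time
$m+1$. To prove Lemma~\ref{l:step}, we need only consider $M=\{i,v\}$. Let $f$ be
a Brody limit. For $u\notin K(f)\cup\{v\}$ the condition on $H_u$ passes to $f$,
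with $s_{t+1}$ in place of $s_t$, so $f$ meets $H_u$ at no vertex. If $|K(f)|=2$,
there are at least three such $u$, which contradicts Picard's theorem. So
$K(f)=\{i\}$ and $h_v\mid g_M$ along $f$. A point of $f(\C)\cap H_v$ would then
be one of the vertices just excluded. Hence $f$ omits $H_v$ and is admissible at
time $t+1$. The rest of the argument is unchanged.
\end{proof}

\section{Some discussion}\label{s:discussion}

\paragraph{The deformation lemma of \cite{Hu}.}
We use the notation and numbering of the arXiv version. Lemma~4.1 there concerns
curves in $H_I$ that are constrained along $H_j$ only for $j\in J$. For $n\ge4$,
the set $I\cup J$ need not be all of $Q$. The proof establishes the inclusion
(4.5) for indices in $J$, and in the case $K=I$ applies it to every
$i\notin I_{D_l}$. This includes indices outside $J$, for which nothing is
known.

For example, take $n=4$, $I=\{1,2\}$, $J=\{3,\dots,7\}$ and
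$D_l=H_{\{1,2,3\}}$. At least one point of $S_\epsilon\cap D_l$ tends to the
vertex $H_{\{1,2,3,8\}}$. Since $H_8$ carries no constraint, the argument does
not prevent the limit curve from passing through this vertex. Such sets $J$
cannot be left out of the induction, because Case~1 of the same proof produces
them.

The unconstrained hyperplane is our $H_y$, and Lemmas~\ref{l:six} and
\ref{l:away} deal with the five extra points that it creates. We know no
counterexample to the lemma or to the theorem of \cite{Hu}.

\paragraph{The cases $n=5,6$.}
For $n\ge5$ the limit curve can drop twice into a smaller subspace before it
reaches a plane, and each drop can free one hyperplane. One then needs a version
of Lemma~\ref{l:six} with two free lines, and the curve is no longer forced into
a line. Indeed, identify linear forms with polynomials of degree at most $2$ in
$w$ by means of the conic $[1:w:w^2]$. For general $r_1,\dots,r_4$, the seven
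lines
\begin{gather*}
\ell_1=1,\quad\ell_2=w,\quad\ell_3=w^2,\quad
\ell_4=(w-r_1)(w-r_2),\quad\ell_5=(w-r_3)(w-r_4),\\
\ell_6=(w-r_1)(w-r_3),\quad\ell_7=(w-r_2)(w-r_4)
\end{gather*}
are in general position, and $\ell_1\cdots\ell_5\mid\ell_6\ell_7$ along the curve
$w=e^z$. The present method therefore does not settle $n=5$ or $n=6$.

\end{document}
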